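\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rt}{\mathrm{RT}}
\newcommand{\re}{\operatorname{Re}}

\title{Long-time position distribution of run-and-tumble particles to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain in closed form every correction to the long-time Gaussian distribution of a two-dimensional run-and-tumble particle (RTP) with tumbling rate $\gamma$ and translational diffusion coefficient $D$. For $D>0$ the series diverges everywhere. We bound its remainder explicitly and prove that the best truncation has total variation error $e^{-\gamma t+O(\ln\gamma t)}$. Each correction has exactly one shape transition at the origin. For the planar density, all these transitions occur at the same point, where $D$ equals the active diffusion coefficient. For the marginal density, the thresholds increase strictly to that point. Finally, for $D>0$ we prove that the series keeps its structure and an exponential accuracy in any dimension $d\ge2$, for a class of dynamics that allows chirality, rotational diffusion and general waiting times with an exponential tail. For straight runs this tail condition is also necessary.
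\end{abstract}

\section{Introduction}

A self-propelled particle forgets its direction after a finite time and then spreads diffusively~\cite{Bechinger}. Its typical fluctuations become Gaussian, so that on the diffusive scale the propulsion mechanism shows only in the corrections to the Gaussian. Santra, Basu and Sabhapandit~\cite{Universal} proposed that these corrections have a structure common to free active particles: they form a series in $1/t$, and each term solves a diffusion equation driven by the earlier terms.

The run-and-tumble particle (RTP), a model for the swimming of \emph{E.~coli}~\cite{Berg}, is a natural test of this proposal. Without thermal noise, its distribution in the plane is known exactly~\cite{Stadje,Martens,Marginal}. In~\cite{SBS}, Santra, Basu and Sabhapandit included translational diffusion and computed the first three corrections to the marginal distribution. Their expansion is formal, and each order requires solving a new differential equation and computing a new moment. They observed that the corrections change shape at the origin as the noise is increased, at thresholds that grow with the order. They also asked whether the structure survives chirality and non-exponential waiting times.

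Several related results are available. For the one-dimensional telegrapher's equation, Heller \emph{et al.}~\cite{Heller} found all terms of the analogous series and studied their factorial growth. Britton \emph{et al.}~\cite{Britton} gave a method for computing moments of any order for non-uniform tumbles. Ca\~nizo, Mischler and Tassi~\cite{Canizo} proved rates of convergence to the leading diffusive profile for several linear kinetic equations. Expansions to a fixed order are classical for Markov chains~\cite{Nagaev,Herve}, and expansions with a remainder bound exist for semi-Markov random evolutions~\cite{Koroliuk}. For the models considered here, we are not aware of an estimate of the position density that is uniform in the order. Such an estimate is needed to decide how accurate the series can be.

In this paper, we first solve the model of~\cite{SBS} to all orders. The corrections are given by \eqref{Qn} and \eqref{qn}, the truncation error by \eqref{error}, and the best attainable accuracy by \eqref{optimal}. We locate the shape transition of every correction, and show in \eqref{kstar} that the transition is a property of the exact distribution. We then answer the two questions of~\cite{SBS} in the presence of translational diffusion, by proving the estimate \eqref{general} for a broad class of dynamics.

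Section~\ref{s:model} defines the model. Section~\ref{s:pdf} treats the case without thermal noise, which is added in Sec.~\ref{s:diff}. The shape transitions are the subject of Sec.~\ref{s:shape}, and the general dynamics that of Sec.~\ref{s:general}. Section~\ref{s:concl} contains our conclusions, and four technical steps are given in the appendices.

\section{The model and the long-time series}\label{s:model}

The position of the particle obeys
\begin{equation}
\dot{\vec x}=v_0(\cos\theta,\sin\theta)+\sqrt{2D}\,\vec\eta(t),\qquad \vec x(0)=0,
\end{equation}
where $\vec\eta$ is a unit white noise. The angle $\theta$ is initially uniform and is redrawn uniformly at rate $\gamma$. The active diffusion coefficient is $D_\rt=v_0^2/(2\gamma)$. We choose units with $v_0=\gamma=1$ and write
\begin{equation}
\kappa=\frac{D}{D_\rt},\qquad a=1+\kappa,\qquad \Lambda=D+D_\rt=\frac a2,\qquad \xi=\frac{r^2}{4\Lambda t},\qquad r=|\vec x|.
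\end{equation}

We use two known results for $D=0$~\cite{Stadje,Martens,Marginal}. The position distribution is
\begin{equation}
P_a(\vec x,t)=\frac{e^{-t}}{2\pi}\left[\frac{\delta(r-t)}{t}+\frac{e^{\sqrt{t^2-r^2}}}{\sqrt{t^2-r^2}}\,\Theta(t-r)\right],\label{Pa}
\end{equation}
and its Fourier transform $F(k,t)$ has the Laplace transform
\begin{equation}
\tilde F(k,s)=\frac{1}{\sqrt{(s+1)^2+k^2}-1}.\label{Fks}
\end{equation}
For $D>0$, the distribution $P$ is the convolution of $P_a$ with a Gaussian of variance $\kappa t$ per component.

We look for polynomials $Q_n$, with $Q_0=1$, such that $P$ is approximated by
\begin{equation}
P_N(\vec x,t)=G\sum_{n=0}^{N-1}t^{-n}Q_n(\xi),\qquad G=\frac{e^{-\xi}}{(4\pi\Lambda t)^{d/2}}.\label{series}
\end{equation}
The dimension is $d=2$ until Sec.~\ref{s:general}. Integration over $x_2$ gives the series for the marginal distribution,
\begin{equation}
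\int dx_2\,P_N=\frac{e^{-z^2}}{\sqrt{4\pi\Lambda t}}\sum_{n=0}^{N-1}t^{-n}\tilde q_{2n}(z),\qquad z=\frac{x_1}{\sqrt{4\Lambda t}},
\end{equation}
where $\tilde q_{2n}$ are the polynomials of~\cite{SBS}. That paper identifies the radial density with twice the marginal density. The radial density is in fact $2\pi rP$, so its corrections are the $Q_n$. We shall see that the two families have different thresholds.

Errors are measured in the total variation norm $\|P-P_N\|=\int d^2x\,|P-P_N|$, which bounds the error in the probability of every region. They will be expressed through
\begin{equation}
\epsilon_N=\Big(\frac{N}{et}\Big)^N,\qquad\text{which satisfies}\qquad \epsilon_N\ge e^{-t},\quad t\,\epsilon_{N+1}\le(N+1)\epsilon_N.\label{eps}
\end{equation}

\section{Position distribution}\label{s:pdf}

In this section $\kappa=0$. By \eqref{Pa}, the variable $\xi=r^2/(2t)$ has an atom of weight $e^{-t}$ at $t/2$, and on $(0,t/2)$ it has the density
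\begin{equation}
f(\xi,t)=\frac{\exp\big(-t+\sqrt{t^2-2\xi t}\big)}{\sqrt{1-2\xi/t}}.\label{f}
\end{equation}
We expand $f$ by the contour argument that underlies Lagrange's inversion formula, keeping track of the remainder. With $\partial=d/d\xi$, define
\begin{equation}
f_n(\xi)=\frac{\partial^n\big(\xi^{2n}e^{-\xi}\big)}{2^n\,n!}=\oint\frac{dy}{2\pi i}\,\frac{e^{-y}\,\tau^n}{y-\xi},\qquad \tau=\frac{y^2}{2(y-\xi)}.\label{fn}
\end{equation}
The contour is a circle $|y-\xi|=\rho\xi$ with $0<\rho\le1$. On this circle $|y|^2=2\xi\re y-(1-\rho^2)\xi^2$, which means that $\re y=\rho|\tau|+(1-\rho^2)\xi/2$. Maximizing over $|\tau|$ gives
\begin{equation}
\big|e^{-y}(\tau/t)^N\big|\le \rho^{-N}e^{-(1-\rho^2)\xi/2}\,\epsilon_N.\label{circle}
\end{equation}

Summing the geometric series in \eqref{fn}, we have
\begin{equation}
S_N\equiv\sum_{n=0}^{N-1}t^{-n}f_n(\xi)=\oint\frac{dy}{2\pi i}\,e^{-y}\,\frac{1-(\tau/t)^N}{(y-\xi)(1-\tau/t)}.\label{SN}
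\end{equation}
The denominator equals $-(y-y_+)(y-y_-)/(2t)$, where
\begin{equation}
y_\pm=t\pm\sqrt{t^2-2\xi t},\qquad (y_+-\xi)(y_--\xi)=\xi^2.
\end{equation}

Consider first $\xi<t/2$ and take $\rho=1$. Then $y_-$ lies inside the circle and $y_+$ outside. The term $1$ in the numerator of \eqref{SN} contributes the residue $e^{-y_-}/(1-y_-/t)$, which is exactly $f(\xi,t)$. In the other term we put $y=\xi(1-e^{i\varphi})$, so that $\tau=\xi(1-\cos\varphi)$. Since $0\le\tau\le2\xi<t$, it follows that $S_N\to f$ as $N\to\infty$. Moreover, \eqref{circle} gives
\begin{equation}
|f-S_N|\le\epsilon_N\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\frac{1}{1-\tau/t}=\frac{\epsilon_N}{\sqrt{1-2\xi/t}}.\label{inside}
\end{equation}
The integral of the right hand side over $(0,t/2)$ is $t\epsilon_N$.

To remove the factor $t$, we use \eqref{fn} and \eqref{circle} with $\rho^2=N/(N+1)$, for which $\rho^{-N}\le\sqrt e$. This gives $t^{-N}\int_0^\infty|f_N|\,d\xi\le2\sqrt e\,(N+1)\epsilon_N$. Writing $f-S_N=t^{-N}f_N+(f-S_{N+1})$ and using \eqref{eps}, we get
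\begin{equation}
\int_0^{t/2}|f-S_N|\,d\xi\le(1+2\sqrt e)(N+1)\,\epsilon_N.\label{inL1}
\end{equation}

For $\xi>t/2$ the true density vanishes, and we must show that $S_N$ is small. Now $y_\pm$ are complex conjugates with $|y_\pm-\xi|=\xi$. We again take $\rho^2=N/(N+1)$. Both points lie outside the circle, so the term $1$ in \eqref{SN} contributes nothing. The Cauchy--Schwarz inequality gives
\begin{equation}
\oint\frac{|dy|}{2\pi\,|y-y_+||y-y_-|}\le\oint\frac{|dy|}{2\pi\,|y-y_+|^2}=\frac{\rho}{\xi(1-\rho^2)}\le\frac{2(N+1)}{t}.
\end{equation}
Hence $|S_N|\le4\sqrt e\,(N+1)\,e^{-\xi/(2N+2)}\epsilon_N$, and
\begin{equation}
\int_{t/2}^\infty|S_N|\,d\xi\le8\sqrt e\,(N+1)^2\epsilon_N.\label{outL1}
\end{equation}

We now set $Q_n=e^{\xi}f_n$ and add \eqref{inL1}, \eqref{outL1} and the weight $e^{-t}\le\epsilon_N$ of the atom. Since $\frac14+\frac12(1+2\sqrt e)+8\sqrt e<16$, we arrive at
\begin{equation}
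\|P-P_N\|\le16\,(N+1)^2\Big(\frac{N}{et}\Big)^N\qquad\text{for all } t>0,\ N\ge1.\label{error}
\end{equation}

\section{Effect of translational diffusion}\label{s:diff}

We now convolve $P_a$ and each term of its series with the thermal Gaussian. Neither convolution with a probability density nor integration over $x_2$ can increase the total variation norm. Therefore \emph{the bound \eqref{error} holds unchanged for every $\kappa\ge0$}, both for the planar and for the marginal distribution.

To compute the convolved terms, we take Laplace transforms in $\xi$. Let $r_0$ be the length of the active displacement, and put $\xi_0=r_0^2/(2t)$. The average over the thermal noise is a Gaussian integral,
\begin{equation}
\la e^{-\sigma\xi}\ra_{\rm th}=\frac{a}{a+\kappa\sigma}\,e^{-\sigma'\xi_0},\qquad \sigma'=\frac{\sigma}{a+\kappa\sigma},\qquad 1+\sigma'=\frac{a(1+\sigma)}{a+\kappa\sigma}.
\end{equation}
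Integration by parts in \eqref{fn} gives
\begin{equation}
\int_0^\infty d\xi_0\,e^{-\sigma'\xi_0}f_n(\xi_0)=(2n-1)!!\,\frac{\sigma'^{\,n}}{(1+\sigma')^{2n+1}}.\label{Lfn}
\end{equation}
Combining these two relations, with $s=1+\sigma$, we find
\begin{equation}
\int_0^\infty d\xi\,e^{-s\xi}Q_n(\xi)=\frac{(2n-1)!!}{a^{2n}}\,\frac{(s-1)^n(\kappa s+1)^n}{s^{2n+1}}.\label{LQ}
\end{equation}
The right hand side is a polynomial in $1/s$. Inverting it term by term yields the correction of arbitrary order,
\begin{equation}
Q_n(\xi)=\frac{(\partial-1)^n(\kappa\partial+1)^n\,\xi^{2n}}{2^n\,n!\,(1+\kappa)^{2n}}.\label{Qn}
\end{equation}
For $\kappa>0$ this has the Rodrigues form of a multiple Laguerre polynomial of the second kind~\cite{VanAssche}, with parameters $1$ and $-1/\kappa$. The first two corrections are
\begin{align}
Q_1&=\frac{2\kappa+2(1-\kappa)\xi-\xi^2}{2a^2},\\
Q_2&=\frac{24\kappa^2+48\kappa(1-\kappa)\xi+12(1-4\kappa+\kappa^2)\xi^2-8(1-\kappa)\xi^3+\xi^4}{8a^4}.
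\end{align}

For any polynomial $Q$, Taylor's formula gives $\pi^{-1/2}\int du\,e^{-u^2}Q(\xi+u^2)=(1-\partial)^{-1/2}Q(\xi)$, where the binomial series in $\partial$ terminates. The corrections to the marginal distribution are therefore
\begin{equation}
\tilde q_{2n}(z)=\frac{(-1)^n}{2^n\,n!\,(1+\kappa)^{2n}}\,(1-\partial)^{n-1/2}(1+\kappa\partial)^n\,\xi^{2n}\Big|_{\xi=z^2}.\label{qn}
\end{equation}
For $n=1$ this is $[1+4\kappa+4(1-2\kappa)z^2-4z^4]/(8a^2)$. The cases $n=1,2,3$ agree with~\cite{SBS}, except that the constant term of $\tilde q_6$ printed there lacks a factor $45$, as its limit $\kappa=0$ confirms.

We next ask whether the series converges. By \eqref{LQ}, for small $\zeta$,
\begin{equation}
\sum_{n=0}^\infty\frac{a^{2n}Q_n(\xi)}{(2n-1)!!}\,\zeta^n=\oint_{|s|=1}\frac{ds}{2\pi i}\,\frac{s\,e^{s\xi}}{s^2-\zeta(s-1)(\kappa s+1)}=\frac{s_+e^{s_+\xi}-s_-e^{s_-\xi}}{(1-\kappa\zeta)(s_+-s_-)},
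\end{equation}
where $s_\pm$ are the roots of $(1-\kappa\zeta)s^2-(1-\kappa)\zeta s+\zeta=0$. Let $\kappa>0$. The last expression is symmetric in the roots and is analytic for all $\zeta\ne1/\kappa$.

It is unbounded near $\zeta=1/\kappa$. Indeed, for $\kappa\neq1$, let $\zeta\to1/\kappa$ along the real axis from the side on which one root tends to $+\infty$. The other root and the denominator then stay finite. For $\kappa=1$, the expression is $(1-\zeta)^{-1}\cosh\big(\xi\sqrt{\zeta/(\zeta-1)}\big)$, which is unbounded as $\zeta\downarrow1$. The radius of convergence is thus exactly $1/\kappa$, and
\begin{equation}
\limsup_{n\to\infty}\left|\frac{Q_n(\xi)}{n!}\right|^{1/n}=\frac{2\kappa}{(1+\kappa)^2}\qquad\text{for every }\xi\ge0.
\end{equation}
Any amount of thermal noise therefore makes the planar series diverge at every position and time. The same growth constant, in other variables, was found numerically in one regime of the telegrapher's equation with Gaussian initial data~\cite{Heller}.

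The truncated series is nevertheless very accurate. Since $\ln\epsilon_N\le-t+(N-t)^2/t$, we choose $N=\lceil t\rceil$ in \eqref{error}. Appendix~\ref{a:lower} gives a lower bound that holds for all $N$. Together they show that, for each $\kappa\ge0$ and all sufficiently large $t$,
\begin{equation}
t^{-2}e^{-t}\ \le\ \inf_{N\ge1}\|P-P_N\|\ \le\ 16\,(t+2)^2e^{1-t}.\label{optimal}
\end{equation}
In physical units, about $\gamma t$ terms give an error $e^{-\gamma t+O(\ln\gamma t)}$, and no truncation has a better exponential rate. This rate is that of the probability of never tumbling.

\section{Shape transitions}\label{s:shape}

\subsection{Planar distribution}

The two highest derivatives in \eqref{Qn} give
\begin{equation}
Q_n(\xi)=\frac{(2n-1)!!}{a^{2n}}\Big[\kappa^n+n\kappa^{n-1}(1-\kappa)\,\xi+O(\xi^2)\Big].
\end{equation}
Thus, for every $n\ge1$, the origin is a local minimum when $0<\kappa<1$ and a local maximum when $\kappa>1$. It is also a minimum for $\kappa=0$, where $Q_n$ begins with a positive multiple of $\xi^n$. \emph{All the planar corrections change shape simultaneously, at $D=D_\rt$.}

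Since the series diverges, we check this transition on the exact distribution. For $\kappa>0$, the convolution with the thermal Gaussian reads
\begin{equation}
\frac PG=\frac a\kappa\,e^{-\xi/\kappa}\Big\la e^{-\xi_0/\kappa}I_0\big(2\sqrt{a\xi_0\xi}/\kappa\big)\Big\ra,\qquad
\Sigma\equiv\partial\,\frac PG\bigg|_{\xi=0}=\frac{a}{\kappa^3}\Big\la(a\xi_0-\kappa)\,e^{-\xi_0/\kappa}\Big\ra,
\end{equation}
where $I_0$ is the modified Bessel function. By \eqref{Pa}, $\xi_0=y-y^2/(2t)$, where $y$ has density $e^{-y}$ on $(0,t)$ and an atom $e^{-t}$ at $t$. Put $\psi(y)=y+\xi_0/\kappa$ and $M=\int_0^te^{-\psi}dy$. Direct substitution shows that
\begin{equation}
2\xi_0=\kappa\,\psi'(y)\,[\,y-(1-\kappa)t\,]+a(1-\kappa)t.
\end{equation}
One integration by parts then gives, at all times,
\begin{equation}
\Sigma=\frac{a(1-\kappa)}{2\kappa^3}\Big[(a^2t-\kappa)M-\kappa at+a^2t\,e^{-\psi(t)}\Big]-\frac{a}{\kappa^2}\,e^{-\psi(t)},\qquad\psi(t)=t+\frac{t}{2\kappa}.
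\end{equation}

Laplace's method gives $M=(\kappa/a)[1+\kappa/(a^2t)+3\kappa^2/(a^2t)^2+O(t^{-3})]$, uniformly for $\kappa$ in a compact subinterval of $(0,\infty)$. Hence
\begin{equation}
\Sigma=\frac{1-\kappa}{a^2t}\big[1+O(t^{-1})\big]-\frac{a}{\kappa^2}\,e^{-\psi(t)}.
\end{equation}
On any such interval with $1$ in its interior, and for large $t$, $\Sigma$ changes sign, and each of its zeros satisfies
\begin{equation}
\kappa=1-8t\,e^{-3t/2}\big[1+O(t^{-1})\big].\label{kstar}
\end{equation}
The central dip of the measurable ratio $P/G$ thus turns into a peak at a threshold that has no power-law corrections in time.

\subsection{Marginal distribution}

The coefficient of $z^2$ in \eqref{qn} comes from the term $\partial^{2n-1}$. It equals
\begin{equation}
\frac{(2n-1)!!}{a^{2n}}\sum_{m=0}^nb_m\kappa^{n-m},\qquad b_m=(-1)^{m-1}\binom nm\binom{n-1/2}{n+m-1}.
\end{equation}
Here $b_0<0$, and
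\begin{equation}
\frac{b_{m+1}}{b_m}=\frac{m-1/2}{m+1}\cdot\frac{n-m}{n+m}.
\end{equation}
Define $w_m$ by $1-\sqrt{1-\zeta}=\sum_{m\ge1}w_m\zeta^m$. These numbers are positive and sum to one, with $w_1=1/2$ and $w_{m+1}/w_m=(m-1/2)/(m+1)$. For $\kappa>0$, it follows that $\tilde q_{2n}''(0)$ has the sign of $\Phi_n(\kappa)-1$, where
\begin{equation}
\Phi_n(\kappa)=\sum_{m=1}^nw_m\,\beta_{n,m}\,\kappa^{-m},\qquad \beta_{n,m}=\prod_{i=1}^{m-1}\frac{n-i}{n+i}.\label{Phi}
\end{equation}
For $\kappa=0$ the sign is positive, because $b_n>0$.

The function $\Phi_n$ decreases strictly from $\infty$ to $0$. There is therefore exactly one threshold $\kappa_n$, below which $z=0$ is a minimum of $\tilde q_{2n}$ and above which it is a maximum. When $n$ increases by one, no $\beta_{n,m}$ decreases and the sum gains a positive term, so $\Phi_{n+1}>\Phi_n$. Also $\Phi_n(1)<\sum_mw_m=1$. Consequently,
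\begin{equation}
\tfrac12=\kappa_1<\kappa_2<\kappa_3<\dots<1,
\end{equation}
with, for example, $\kappa_2=(3+\sqrt{15})/12$. This proves, at every order, the trend observed in~\cite{SBS}. The thresholds converge slowly to the planar value. We show in Appendix~\ref{a:kappa} that
\begin{equation}
\kappa_n=1-\frac{c_*}{\sqrt n}+o(n^{-1/2}),\label{kn}
\end{equation}
where $c_*\approx1.08$ is the unique zero of $J(c)=\int_0^\infty u^{-3/2}\big(e^{cu-u^2}-1\big)du$.

\section{Chirality and general waiting times}\label{s:general}

We now consider a particle in $d\ge2$ dimensions with $D>0$, whose active motion is a sequence of runs. A run consists of a duration $T$, a path $\vec Y(u)$, $0\le u\le T$, and a rotation $R$. The path starts at zero and is measured in the body frame at the beginning of the run. The rotation carries this frame to the initial frame of the next run. Different runs are independent and identically distributed, while $T$, $\vec Y$ and $R$ may be correlated within a run. The first run starts at $t=0$ with a uniformly distributed frame. We assume the following.
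\begin{enumerate}
\item[(i)] The speed is bounded: $|\dot{\vec Y}|\le v_0$.
\item[(ii)] The duration $T$ has a density, and $\la e^{\alpha T}\ra<\infty$ for some $\alpha>0$.
\item[(iii)] The orientation is forgotten. On functions $\phi\in L^2(S^{d-1})$ of zero mean, the map $\phi(\hat n)\mapsto\la e^{i\omega T}\phi(R^{-1}\hat n)\ra$ has norm at most some $\mu<1$, for all real $\omega$.
\end{enumerate}

Isotropic tumbles satisfy (iii) with $\mu=0$ in any dimension. In the plane, $R$ is a rotation by an angle $\vartheta$, and (iii) says that $|\la e^{i\omega T+im\vartheta}\ra|\le\mu$ for all integers $m\ne0$. By the Riemann--Lebesgue lemma, this holds whenever $\vartheta$ includes an independent tumble angle with a density, symmetric or not. It also holds, with $\mu=\la e^{-D_rT}\ra$, in the presence of rotational diffusion with coefficient $D_r>0$. In both cases the runs may have any constant angular velocity. The chiral active Brownian particle is included by cutting its trajectory at independent Poisson times.

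Let $F(k,t)$ again be the characteristic function of the active displacement, and put $p=k^2$. In Appendix~\ref{a:mode} we use the spectral perturbation idea of Nagaev~\cite{Nagaev,Herve} to show that a single mode survives at small $k$:
\begin{equation}
\big|F(k,t)-Z(p)\,e^{-\lambda(p)t}\big|\le Ce^{-c_0t}\qquad(0\le k\le k_0).\label{mode}
\end{equation}
Here $c_0,k_0>0$, and $C$ denotes constants that depend only on the model. The functions $\lambda(p)=\sum_{j\ge1}\lambda_jp^j$ and $Z(p)=1+\sum_{j\ge1}Z_jp^j$ are analytic near zero, with real coefficients and $\lambda_1\ge0$. We define $\Lambda=D+\lambda_1$ and $g(p)=\lambda(p)-\lambda_1p$.

To collect the terms of equal order in $1/t$ at fixed $tp$, we expand
\begin{equation}
H(\zeta)\equiv Z(\zeta p)\,e^{-t\,g(\zeta p)/\zeta}=\sum_{n=0}^\infty H_n\zeta^n,\qquad H_n=t^{-n}\sum_{j=0}^nc_{n,j}\,(tp)^{n+j},\label{H}
\end{equation}
where $c_{n,j}$ is the coefficient of $p^{n+j}$ in $Z(p)[-g(p)]^j/j!$. The inverse Fourier transform of $(\Lambda tp)^me^{-\Lambda tp}$ is $m!\,L_m^{(d/2-1)}(\xi)\,G$, with $L_m^{(\nu)}$ the Laguerre polynomial. Thus $e^{-\Lambda tp}H_n$ is the Fourier transform of $A_n=t^{-n}GQ_n$, where
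\begin{equation}
Q_n(\xi)=\sum_{j=0}^n\frac{(n+j)!\,c_{n,j}}{\Lambda^{n+j}}\,L_{n+j}^{(d/2-1)}(\xi)\label{Qgen}
\end{equation}
has degree at most $2n$. Differentiating \eqref{H} with respect to $t$, we obtain
\begin{equation}
\Big[\frac{\partial}{\partial t}-\Lambda\nabla^2\Big]A_n=-\sum_{j=1}^n\lambda_{j+1}(-\nabla^2)^{j+1}A_{n-j}.\label{hier}
\end{equation}
This is a hierarchy of inhomogeneous diffusion equations of the kind proposed in~\cite{Universal}.

It remains to bound the error. Choose $0<\delta<k_0^2$ so that $|Z(p)|\le2$ and $|g(p)|\le\Lambda|p|/2$ for complex $|p|\le\delta$. For every $p>0$, Cauchy's estimate on $|\zeta|=\delta/p$ gives
\begin{equation}
|H_n|\le2\,e^{\Lambda tp/2}(p/\delta)^n.
\end{equation}
The quantity $4e^{\Lambda tp/2}(2p/\delta)^N$ therefore bounds $|H(1)-\sum_{n<N}H_n|$ when $p\le\delta/2$, and it bounds $\sum_{n<N}|H_n|$ when $p>\delta/2$. The Fourier transform of $P$ is $\hat P=e^{-Dtp}F$. Using \eqref{mode} in the first range and $|F|\le1$ in the second, we get
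\begin{equation}
|\hat P-\hat P_N|\le4\Big(\frac{2p}{\delta}\Big)^Ne^{-\Lambda tp/2}+Ce^{-c_0t}\,\Theta\Big(\frac\delta2-p\Big)+e^{-Dtp}\,\Theta\Big(p-\frac\delta2\Big).
\end{equation}

For $t\ge1$, the integral of the right hand side over $\vec k$ is at most
\[
Ct^{-d/2}\Big[\Gamma\big(N+\tfrac d2\big)\Big(\frac{4}{\delta\Lambda t}\Big)^N+e^{-c't}\Big]
\]
for some $c'>0$. Since $e^{-c't}\le[N/(ec't)]^N$, there are constants $B$ and $C$, independent of $N$ and $t$, such that
\begin{equation}
\sup_{\vec x}\,|P(\vec x,t)-P_N(\vec x,t)|\le\frac{C}{t^{d/2}}\Big(\frac{BN}{t}\Big)^N\qquad\text{for all }t\ge1,\ N\ge1.\label{general}
\end{equation}
\emph{Under (i)--(iii) and for $D>0$, the series is thus valid to all orders, uniformly in space}, and the choice $N=\lfloor t/(eB)\rfloor$ makes the error exponentially small in $t$.

The tail condition cannot be weakened. For straight runs at speed $v_0$, we show in Appendix~\ref{a:converse} that an estimate of the form \eqref{general} forces $\la e^{\alpha T}\ra<\infty$ for some $\alpha>0$. If $T$ has a power-law tail, the expansion fails at a finite order, even when the mean and variance of $T$ are finite.

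Although the structure of the series is universal, the shape transition is not. Equation~\eqref{Qgen} gives
\begin{equation}
Q_1'(0)=\frac{(d+2)\lambda_2-Z_1\Lambda}{\Lambda^2}.
\end{equation}
As an example, let the planar RTP of Sec.~\ref{s:model} turn with angular velocity $\Omega$ during its runs. Equation~\eqref{schur} below reduces to $\tilde F=W/(1-W)$, where, with $\sigma=s+1$,
\begin{align}
W&=\int_0^\infty du\,e^{-\sigma u}J_0\Big(\frac{2k}{\Omega}\sin\frac{\Omega u}{2}\Big)\nonumber\\
&=\frac1\sigma\Big[1-\frac{p}{2(\sigma^2+\Omega^2)}+\frac{3p^2}{8(\sigma^2+\Omega^2)(\sigma^2+4\Omega^2)}-\cdots\Big].
\end{align}
The position and residue of the pole at $W=1$ give
\begin{equation}
\lambda_1=\frac{1}{2(1+\Omega^2)},\qquad\lambda_2=\frac{1+10\Omega^2-3\Omega^4}{8(1+\Omega^2)^3(1+4\Omega^2)},\qquad Z_1=\frac{1-\Omega^2}{2(1+\Omega^2)^2}.
\end{equation}
With $\kappa=D/\lambda_1$, the slope $Q_1'(0)$ then has the sign of
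\begin{equation}
1+17\Omega^2-2\Omega^4-\kappa\,(1-\Omega^2)(1+4\Omega^2).
\end{equation}
The threshold of the first correction moves from $\kappa=1$ to infinity as $|\Omega|$ grows from $0$ to $1$. There is no transition for $1\le\Omega^2\le(17+\sqrt{297})/4$. For stronger chirality it reappears in the opposite direction, from a maximum to a minimum.

\section{Conclusion}\label{s:concl}

We have found all the long-time corrections for the two-dimensional RTP with translational diffusion, together with an explicit error bound that does not depend on $D$. The series diverges when $D>0$, but its best truncation reproduces the distribution up to an error $e^{-\gamma t+O(\ln\gamma t)}$. The shape transitions reported in~\cite{SBS} occur at every order. In the plane they all coincide at $D=D_\rt$, and their spread in the marginal distribution comes from the projection onto one axis. The hierarchy of diffusion equations and an exponential accuracy persist for chiral motion and for general waiting times with an exponential tail.

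Our general estimate uses $D>0$ to control large wave numbers, and its constants are not explicit. It would be useful to extend it to $D=0$ and to find the optimal exponential rate for other models. Another question is whether the simultaneous transition of all orders occurs for any other active dynamics.

\appendix

\section{Lower bound on the truncation error}\label{a:lower}

For $0<k<1$, the transform \eqref{Fks} has a pole at $s=-1+\sqrt{1-k^2}$ and a cut from $-1-ik$ to $-1+ik$. With $\chi=tk^2/2$ and $f$ as in \eqref{f}, their contributions are
\begin{equation}
F(k,t)=f(\chi,t)-\frac{e^{-t}}{\pi}\int_{-k}^kd\omega\,\frac{\sqrt{k^2-\omega^2}\,\cos\omega t}{1-k^2+\omega^2}.\label{cut}
\end{equation}

The Fourier transform of $f_n(\xi)/(2\pi t)$ is $\int_0^\infty d\xi\,J_0(2\sqrt{\chi\xi})f_n(\xi)$. This operation maps a Laplace transform $\mathcal L(\sigma)$ to $\sigma^{-1}\mathcal L(1/\sigma)$, which leaves \eqref{Lfn} unchanged. The Fourier transform is therefore $f_n(\chi)$. Since $\chi<t/2$, the series for $f(\chi,t)$ converges. Thus $e^{\kappa\chi}(\hat P-\hat P_N)$ equals $\sum_{n\ge N}t^{-n}f_n(\chi)$ plus the last term of \eqref{cut}.

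For $\chi\le1$, all the $f_n(\chi)$ are nonnegative. To see this, write
\begin{equation}
\ln\big[e^{\chi}f(\chi,t)\big]=\sum_{m\ge1}\Big(\frac{2\chi}{t}\Big)^m\Big[\frac{1}{2m}-2\chi\,w_{m+1}\Big].
\end{equation}
The sequence $mw_m$ decreases, so $w_{m+1}\le1/[4(m+1)]$ and every bracket is positive. Exponentiation preserves the positivity of the coefficients.

Now take $k=5/t$, so that $\chi=25/(2t)$. The last term of \eqref{cut} becomes $e^{-t}[-5J_1(5)\,t^{-2}+O(t^{-4})]$, where $-5J_1(5)>1.6$. For large $t$ and every $N$, we conclude that
\begin{equation}
\|P-P_N\|\ge\hat P-\hat P_N\ge1.5\,e^{-25\kappa/(2t)}\,t^{-2}e^{-t}.
\end{equation}
This gives the lower bound in \eqref{optimal}.

\section{Thresholds at large order}\label{a:kappa}

Set $\beta_{n,m}=0$ for $m>n$, and write $u=m/\sqrt n$. The inequalities $1-2v\le(1-v)/(1+v)\le e^{-2v}$ for $0\le v\le1$, applied to the factors in \eqref{Phi}, give
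\begin{equation}
1-u^2\le\beta_{n,m}\le e^{-m(m-1)/n}\le e^{u-u^2}.\label{betab}
\end{equation}
Expanding the logarithm of the product shows that $\beta_{n,m}\to e^{-u^2}$ as $n\to\infty$ at fixed $u$. Since $\sum_mw_m=1$ and $w_m\sim m^{-3/2}/(2\sqrt\pi)$, we have, for fixed $c\ge0$,
\begin{equation}
n^{1/4}\big[\Phi_n(e^{-c/\sqrt n})-1\big]=n^{1/4}\sum_{m\ge1}w_m\big(\beta_{n,m}e^{cu}-1\big)\longrightarrow\frac{J(c)}{2\sqrt\pi}.
\end{equation}
The middle expression is a Riemann sum of step $n^{-1/2}$. By \eqref{betab}, its integrand is dominated by a multiple of the decreasing integrable function $u^{-3/2}\min(u,1)$, which justifies the limit.

The function $J$ increases strictly from $J(0)<0$ to $+\infty$, so it has a unique zero $c_*$. As $\Phi_n$ is monotonic, $-\sqrt n\ln\kappa_n\to c_*$, which is \eqref{kn}. The value of $c_*$ follows from the rapidly convergent series $J(c)=\frac12\sum_{j\ge0}\Gamma(\frac j2-\frac14)\,c^j/j!$.

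\section{Derivation of the single-mode estimate}\label{a:mode}

Let $\phi(\hat n,t)$ be the characteristic function of the active displacement, given that $\vec k$ has direction $\hat n$ in the initial body frame. Its mean over $\hat n$ is $F$. Conditioning on the first run, we find that its Laplace transform satisfies $\tilde\phi=h+K\tilde\phi$, where
\begin{equation}
h(\hat n)=\Big\la\int_0^Tdu\,e^{-su+ik\hat n\cdot\vec Y(u)}\Big\ra,\qquad(K\phi)(\hat n)=\Big\la e^{-sT+ik\hat n\cdot\vec Y(T)}\,\phi(R^{-1}\hat n)\Big\ra.
\end{equation}
All norms in this appendix refer to $L^2(S^{d-1})$. For small $c$ and $k_0$, assumptions (i) and (ii) make $h$ and $K$ analytic for $\re s\ge-c$ and complex $|k|\le k_0$. An integration by parts in $u$ gives $\|h\|\le C/(1+|s|)$ there.

We split the space into the constants (index $0$) and the functions of zero mean (index $1$). At $k=0$ the operator $K$ is block diagonal. In the strip $|\re s|\le c$,
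\begin{equation}
\|K(k,s)-K(0,i\operatorname{Im}s)\|\le\la e^{(c+v_0k_0)T}-1\ra.
\end{equation}
By (iii), we may therefore assume that $\|K_{11}\|\le(1+\mu)/2$ in the strip. Eliminating the component of zero mean gives
\begin{equation}
\tilde F=\frac{h_0+K_{01}(1-K_{11})^{-1}h_1}{\Delta(k,s)},\qquad\Delta=1-K_{00}-K_{01}(1-K_{11})^{-1}K_{10},\label{schur}
\end{equation}
which continues $\tilde F$ meromorphically to the strip.

The function $\Delta(0,s)=1-\la e^{-sT}\ra$ has a simple zero at $s=0$. Since $T$ has a density, $|\la e^{-i\omega T}\ra|$ is bounded away from one outside any neighborhood of $\omega=0$. For small $c$, it follows that $\Delta(0,s)$ has no other zero in the strip, and is bounded away from zero there for $|s|\ge c/4$. We fix such a $c$.

Now $\Delta(k,s)-\Delta(0,s)=O(k)$ uniformly in the strip. After reducing $k_0$, Rouch\'e's theorem shows that $\Delta(k,\cdot)$ has exactly one zero $s=-\lambda$ in the strip. This zero is simple, $|\lambda|<c/4$, and $\Delta$ remains bounded away from zero for $|s|\ge c/4$. Both $\lambda$ and the residue $Z$ of $\tilde F$ at $-\lambda$ are analytic in $k$.

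The inversion $\hat n\to-\hat n$ commutes with rotations and reverses the sign of $k$ in $h$ and $K$. Hence $\lambda$ and $Z$ are even in $k$, that is, analytic in $p=k^2$. This step needs no reflection symmetry of the dynamics. Since $F(0,t)=1$, we have $\lambda(0)=0$ and $Z(0)=1$. For real $k$, isotropy makes $F$ real, so the unique pole and its residue are real. The bound $|F|\le1$ then gives $\lambda\ge0$.

For real $|k|\le k_0$, let $E(t)=F-Ze^{-\lambda t}$. Its Laplace transform is analytic for $\re s>-c$ and is bounded by $C/(1+|s|)$, uniformly in $k$. For $\re s\ge c$ this follows from $\|K\|\le\la e^{-cT}\ra<1$. In the strip it follows from \eqref{schur} for $|s|\ge c/2$, and from the maximum principle for $|s|<c/2$. The Paley--Wiener theorem then gives $\int_0^\infty e^{2ct}|E|^2dt\le C$.

Finally, (i) and $\lambda\ge0$ imply that $E$ is Lipschitz in $t$, with a constant $L$ independent of $k$. Thus $|E(t+u)|\ge|E(t)|-Lu$, and
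\begin{equation}
|E(t)|^3\le3L\int_t^\infty|E(u)|^2\,du\le Ce^{-2ct}.
\end{equation}
This is \eqref{mode}, with $c_0=2c/3$.

\section{Necessity of an exponential tail}\label{a:converse}

Let the runs be straight, with speed $v_0$. Suppose that \eqref{general} holds for some $\Lambda>0$ and some polynomials $Q_n$ of degree at most $2n$. Consider the shell $v_0t/2\le r\le2v_0t$, on which $c_1t\le\xi\le16c_1t$ with $c_1=v_0^2/(16\Lambda)$. The thermal displacement is of order $\sqrt t$, so for large $t$ the shell has probability at least $\frac12\mathrm{Prob}(T>t)$.

Subtracting the cases $N=n$ and $N=n+1$ of \eqref{general} at $t=1$ gives $e^{-\xi}|Q_n(\xi)|\le(C_1n)^n$ for $n\ge1$. In particular, $|Q_n|\le(eC_1n)^n$ on $[0,n]$. Chebyshev's bound on the growth of a polynomial outside an interval then gives
\begin{equation}
|Q_n(\xi)|\le(eC_1n)^n\,(4\xi/n)^{2n}\qquad(\xi\ge n).
\end{equation}
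On the shell, it follows that $t^{-n}|Q_n|\le(C_2t/n)^n$ for $1\le n\le c_1t$.

For sufficiently small $\varepsilon>0$ and all $n\le\varepsilon t$, this is at most $(C_2/\varepsilon)^{\varepsilon t}\le e^{c_1t/2}$. Take $N=\lfloor\varepsilon t\rfloor$, with $B\varepsilon<1$. Then $P_N$ is exponentially small on the shell because of its factor $e^{-\xi}$, and $P-P_N$ is exponentially small by \eqref{general}. The shell has volume $O(t^d)$, so $\mathrm{Prob}(T>t)$ decays exponentially, as claimed.

If instead $T$ has a power-law tail, the maximum of $P$ on the shell is at least a fixed negative power of $t$. Every fixed truncation $P_N$ is exponentially small there. The uniform error therefore cannot be $O(t^{-N-d/2})$ for all $N$.

\end{document}
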